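# Open Wilson Lines at Finite Coupling and the Wave Equation of Holographic Dual Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study open Wilson lines with $J$ scalar insertions in planar $d=4$, ${\cal N}=4$ noncommutative gauge theory. We compute their momentum-dependent scaling exponent at one loop through order $\theta^4$, for every $J\ge3$, and find that the leading term equals the supergravity one. At finite coupling we assume that the lines obey the quantum spectral curve, with asymptotics adapted to a translation twist. Under this hypothesis we show that the $\theta^2$ term is one-loop exact, and we obtain the $\theta^4$ term at all couplings for $J\ge4$. We then show that at strong coupling, to all orders in $\theta$, the Baxter equation becomes the radial wave equation of the dual supergravity. The two regimes of the UV-IR relation correspond to two sheets of the spectral curve.

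## 1 Introduction

The gauge-invariant operators of noncommutative Yang-Mills theory are open Wilson lines [1], whose length grows with their momentum. Das and Rey [2] compared this property with the supergravity dual [3]. A source at radial position $\bar u$ has a hologram of size $1/\bar u$ deep in the bulk and of size $a^2\bar u$ near the boundary, in qualitative agreement with the Wilson lines. Both sizes come from one radial wave equation, a Mathieu equation, which they took from supergravity.

Later work matched the form of the exponential behavior of correlators at large momentum [4]. Quantitative tests have come from integrability, where a star product acts as a twist [5,6]. For the null dipole theory, Guica, Levkovich-Maslyuk and Zarembo matched a one-loop spectrum to strings at large $J$ [7]. The closest work to ours is by Borsato and García Fernández [8]. They applied the Moyal twist to an $sl(2)\oplus sl(2)$ chain and matched the leading $J^{-3}$ term of its ground state energy to a classical string charge. That chain belongs to $AdS_3/CFT_2$ and is not a sector of the ${\cal N}=4$ theory. To our knowledge the Moyal theory has not been tested in this way at finite $J$ or beyond one loop.

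In this paper we obtain the wave equation itself from the gauge theory side. The observable that guides us is its Floquet exponent $\nu$ [9,10], which fixes how a hologram scales with $\bar u$ between the two regimes. It is unaffected by the momentum-dependent normalizations that make correlators ambiguous.

We first compute $\nu$ from the one-loop dilatation operator, without using integrability. We then turn to the quantum spectral curve [11] and state its extension to a translation twist as a hypothesis. Everything beyond one loop is deduced from that hypothesis:

- The curve has a unique solution as a power series in $\theta$.
- The $\theta^2$ term of $\nu$ equals the supergravity value at every coupling, for all $J\ge2$.
- For $J\ge4$ the $\theta^4$ term is an explicit function of the coupling $\lambda$. It interpolates between our one-loop result and supergravity, and its first string correction is of order $\zeta(5)\lambda^{-5/2}$.
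- For $\lambda\to\infty$ at fixed $\lambda\theta^2$, the Baxter equation reduces to the Mathieu equation, at every order in $\theta$ and for every $J\ge2$.

## 2 Open Wilson Lines in Planar Noncommutative Gauge Theory

### 2.1 Open Wilson Lines as Twisted Spin Chains

We take $[x^2,x^3]=i\theta$ and mostly plus signature. A Wilson line of momentum $k$ has end points separated by $\ell$. We use the notation

$$
\ell^\mu=\theta^{\mu\nu}k_\nu,\qquad t=k^2\ell^2,\qquad g=\frac{\sqrt\lambda}{4\pi},\qquad q^2=4g^2t, \tag{1}
$$

and note that $k\cdot\ell=0$.

Attach to a straight line $J$ copies of a complex scalar $Z$, each with any number of covariant derivatives. Length and R-charge are conserved at one loop, so these operators form a closed sector. Expand the dilatation operator in $\theta$ and let it act at fixed $k$. We write $\nu=J+\gamma$ for the eigenvalue that starts from the protected operator ${\rm tr}\,Z^J$. It describes scaling at distances between $|\ell|$ and $1/|k|$.

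An operator is specified by its tree-level form factor, a function of $J$ null momenta $p_n$ with sum $k$. For $\theta=0$ the one-loop dilatation operator is $2g^2\sum_nh_n$. Here $h_n$ acts on the pair $(p_n,p_{n+1})$, with eigenvalue $2\sum_{r=1}^j1/r$ on the partial wave of spin $j$. It follows from the two-particle cut of the form factor [12].

Planar graphs depend on $\theta$ only through the ordered Moyal phase of their external legs [13]. Absorbing this phase into the form factor leaves $h_1,\dots,h_{J-1}$ unchanged and conjugates $h_J$ by $e^{i\ell\cdot p_1}$. This is the usual twisted boundary condition [5,7,8]. A further conjugation spreads it evenly along the chain, so that $\gamma=2g^2E$ with $E$ the lowest eigenvalue of

$$
H=\sum_{n=1}^Je^{-iy_n}h_ne^{iy_n},\qquad y_n=\tfrac12(\xi_n-\xi_{n+1}),\qquad \xi_n=\frac{\ell\cdot p_n}{J}. \tag{2}
$$

We take $J\ge3$ here. At length two, double-trace terms are known to matter in twisted theories [14].

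### 2.2 One-Loop Scaling Exponent

The coefficients we seek are polynomials in $k$, so we may take $k^2=-M^2<0$. The phase space is then compact. Write $\langle\cdot\rangle$ for its normalized average. The untwisted operator $H_0$ is self-adjoint and nonnegative, and its ground state is the constant function.

In the rest frame of a pair, $y_n$ is proportional to the cosine of an angle. Denote the angular average by a bar and put $s_{mn}=-2p_m\cdot p_n$. Then

$$
h_ny_n=2y_n,\qquad h_ny_n^2=3\big(y_n^2-\overline{y_n^2}\big),\qquad 
12\,\overline{y_n^2}=(\xi_n+\xi_{n+1})^2+\frac{\ell^2s_{n,n+1}}{J^2}. \tag{3}
$$

Acting on the constant, the first-order term of $H$ gives $2i\sum y_n=0$. The second-order term gives

$$
\tfrac12\sum_n\big(y_n^2+3\overline{y_n^2}\big)=\frac U2+\frac V8,\qquad U=\sum_n\xi_n^2,\qquad V=\frac{\ell^2}{J^2}\sum_ns_{n,n+1}. \tag{4}
$$

The fourth-order term has expectation value $\sum\langle\frac14y_n^2h_ny_n^2-\frac13y_n^3h_ny_n\rangle=-\frac J3\langle y_1^4\rangle$. Perturbation theory therefore gives

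$$
E_2=\Big\langle\frac U2+\frac V8\Big\rangle,\qquad 
E_4=-\frac J3\langle y_1^4\rangle-\Big\langle\Big(\frac U2+\frac V8\Big)H_0^{-1}\Big(\frac U2+\frac V8\Big)\Big\rangle, \tag{5}
$$

where $H_0^{-1}$ acts on the complement of the constants.

To invert $H_0$, let $G_{mn}=|m-n|(J-|m-n|)$ and define

$$
X=\sum_{m,n}G_{mn}\xi_m\xi_n,\qquad Y=\frac{\ell^2}{J^2}\sum_{m,n}G_{mn}\,p_m\cdot p_n .
$$

By (3), $H_0$ acts on quadratic expressions by the Leibniz rule with $p_n\mapsto2p_n-p_{n+1}-p_{n-1}$, plus the contact term $y_n^2\mapsto-(y_n^2+3\overline{y_n^2})$. On $X$ these contribute $-4JU$ and $2(J-1)(U+V/4)$. The same calculation with free Lorentz indices, followed by a trace, handles $Y$. We get

$$
H_0X=-2(J+1)U+\tfrac12(J-1)V,\qquad H_0Y=2(J-1)V+{\rm const}. \tag{6}
$$

The function $U$ is symmetric under all permutations of the particles. The mean of $G_{mn}$ over $m\ne n$ is $J(J+1)/6$. Hence $X$ symmetrizes to $-J(J+1)U/6$, while $Y$ symmetrizes to a constant. It follows that

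$$
E_4=-\frac J3\langle y_1^4\rangle-\frac J{48}{\rm Var}\,U-\frac{{\rm Cov}(V,Y)}{128(J-1)}. \tag{7}
$$

It remains to compute moments. In spinor variables the phase space is a Haar-distributed orthonormal pair $a,b\in\mathbb C^J$ [15], with

$$
\xi_n=c\,(|a_n|^2-|b_n|^2),\qquad \hat s_{mn}\equiv\frac{s_{mn}}{M^2}=|a_mb_n-a_nb_m|^2,\qquad c=\frac{M|\ell|}{2J}.
$$

The character expansion [16] reads $\langle e^{\sum j_n\xi_n}\rangle=\sum_\rho w_\rho\,s_\rho(c,-c)\,s_\rho(j)$. Here $s_\rho$ are Schur functions, and $1/w_\rho$ is the product of $J+{\rm content}$ over the boxes of the partition $\rho$. In degree four we need

$$
w_4=\frac1{J(J+1)(J+2)(J+3)},\qquad w_{31}=\frac1{J(J^2-1)(J+2)},\qquad w_{22}=\frac1{J^2(J^2-1)} .
$$

The expansion gives

$$
\langle U\rangle=\frac{2c^2}{J+1},\qquad \langle y_1^4\rangle=\tfrac32c^4(w_4+w_{31}+w_{22}),
$$
$$
\langle U^2\rangle=c^4\big[24Jw_4+4J(J-1)(w_4-w_{31}+w_{22})\big].
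$$

Since $\sum_{m<n}\hat s_{mn}=1$, we have $\langle V\rangle=8c^2/(J-1)$. Schur orthogonality gives $\langle\hat s_{12}^2\rangle=12w_{22}$. The row sum $\sum_n\hat s_{1n}=|a_1|^2+|b_1|^2$ has second moment $6/J(J+1)$. The two sum rules then give $\langle\hat s_{12}\hat s_{13}\rangle=6w_{22}$ and $\langle\hat s_{12}\hat s_{34}\rangle=4w_{22}$.

On cyclically invariant weights of zero mean, the covariance of the $\hat s_{mn}$ thus acts as the scalar $(12-2\cdot6+4)w_{22}$. Therefore

$$
{\rm Cov}(V,Y)=-64c^4w_{22}\,J\Big(J-1-\frac{J(J+1)}6\Big)=\frac{32}3c^4w_{22}\,J(J-2)(J-3).
$$

This also holds for $J=3$, where $V$ is constant. Substitution in (5) and (7) yields

$$
E_2=\frac{2Jc^2}{J^2-1},\qquad E_4=-\frac{J^2c^4}{3(J^2-1)^2}. \tag{8}
$$

With $t=-M^2\ell^2$, we have shown that for all $J\ge3$

$$
\boxed{\ \gamma_{\rm one\ loop}=-\frac{g^2t}{J(J^2-1)}-\frac{g^2t^2}{24J^2(J^2-1)^2}+O(t^3).\ } \tag{9}
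$$

### 2.3 Quantum Spectral Curve with a Translation Twist

We call the spectral parameter $v=g(x+1/x)$, keeping $u$ for the bulk coordinate. For left-right symmetric states the curve [11] consists of a four-vector ${\bf P}$, with a single cut $[-2g,2g]$, and an antisymmetric matrix $\mu$, with cuts $[-2g,2g]+i\mathbb Z$. Their only singularities at finite $v$ are square-root branch points. A tilde denotes continuation through the cut on the real axis, $x\to1/x$. The equations are

$$
\tilde{\bf P}=\mu\chi{\bf P},\qquad \tilde\mu-\mu=D\equiv{\bf P}\tilde{\bf P}^T-\tilde{\bf P}{\bf P}^T,\qquad \tilde\mu(v)=\mu(v+i), \tag{10}
$$

with ${\rm Pf}\,\mu=1$ and $\mu_{14}=\mu_{23}$. The constant matrix $\chi$ is antisymmetric, with $\chi^{23}=\chi^{41}=1$ as its only independent entries. The last two conditions imply $(\mu\chi)^2=1$. For odd $J$ it is $x^{J/2}{\bf P}$ that is single valued.

The Baxter equation, in first-order form, is

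$$
\Psi^+=(1+B)\Psi^-,\qquad B={\bf P}{\bf P}^T\chi,\qquad {\bf Q}={\bf P}^T\chi\Psi^\pm, \tag{11}
$$

where $f^\pm=f(v\pm i/2)$. Note that $B^2=0$.

Diagonal twists change only the large-$v$ asymptotics of the curve [17]. At one loop the same prescription works for a null translation [7]. We therefore look for the asymptotics appropriate to (2).

At large $v$ the logarithm of the twisted monodromy, in the spinor representation of $su(2,2)$, has off-diagonal blocks proportional to $\ell\cdot\sigma$ and $k\cdot\bar\sigma/v$. Hence ${\bf Q}\sim\exp\int\varrho\,dv$, with

$$
\varrho^2=\pm\frac{1}{2v}\Big(k\cdot\ell\pm\sqrt{(k\cdot\ell)^2-k^2\ell^2}\Big).
$$

The normalization is fixed by the $sl(2)$ chain with null $\ell$, where $\varrho^2=\pm k\cdot\ell/v$. For an open Wilson line this gives $\varrho^4=-t/4v^2$.

At $k^2\neq0$ the multiplet of ${\rm tr}\,Z^J$ is built on a Clifford vacuum with $SO(6)$ labels $[0,J-2,0]$. The exponents of ${\bf P}$ should differ by these labels plus one, and we take

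$$
{\bf P}\simeq\big(A_1v^{-J/2},\ A_2v^{1-J/2},\ A_3v^{J/2},\ A_4v^{1+J/2}\big). \tag{12}
$$

Put $W_n={\bf P}^T\chi\,\partial_v^n{\bf P}$. At large $v$, Eq. (11) becomes $1\simeq iW_1/\varrho^2-iW_2/\varrho^3+iW_3/\varrho^4$, with $W_2=W_1'$. The required $\varrho$ forces the leading term of $W_1$, namely $(J-1)A_2A_3-(J+1)A_1A_4$, to vanish. Then $W_3\simeq-J(J+1)A_1A_4/v^2$, and so

$$
(J+1)A_1A_4=(J-1)A_2A_3=\frac t{4iJ}. \tag{13}
$$

In an expansion in $t$, Eq. (11) has a formal fundamental solution

$$
\Psi={\cal G}(v)\,v^\Gamma,\qquad {\cal G}=1+O(t),\qquad \Gamma=O(t). \tag{14}
$$

Each order of ${\cal G}-1$ is a Laurent series at $v=\infty$ without constant term. As in the untwisted theory, the anomalous dimension is read from the exponents. We will see that $\Gamma$ has two doubly degenerate eigenvalues of opposite sign at first order. We define $\nu-J$ as the sum of one such pair.

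These considerations motivate, but do not prove, the following.

**Hypothesis.** *The lowest open Wilson line with $J\ge2$ insertions is described by a solution of (10), (12) and (13) that has a power series expansion in $t$, with ${\bf P}=O(\sqrt t)$ and with $\mu$ polynomially bounded at each order. Its exponent $\nu$ is given by (14).*

The hypothesis has no free parameter, so (9) will test it.

### 2.4 Solution to All Orders in Noncommutativity

We use the near-BPS iteration introduced for the small spin expansion in [18]. Set

$$
{\bf P}=\varepsilon\varphi,\qquad \varepsilon^2=\frac\kappa g,\qquad \kappa=\frac{q^2}{16iJ},\qquad \alpha=\frac1{J-1},\qquad\beta=\frac1{J+1},
$$

and expand $\varphi=\sum\kappa^n\varphi^{(n)}$ and $\mu=\sum\kappa^n\mu^{(n)}$.

Continued with long cuts, $\mu$ is $i$-periodic and has jump $D$. A polynomially bounded entire periodic function is constant. Hence, for $0<{\rm Im}\,v<1$,

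$$
\mu(v)=m+\frac i2\int_{|s|>2g}ds\,\big[\coth\pi(s-v)-{\rm sgn}\,s\big]D(s), \tag{15}
$$

with a constant antisymmetric matrix $m$.

The equations are invariant under ${\bf P}\to L{\bf P}$, $\mu\to L\mu L^T$, for constant lower triangular $L$ with $L^T\chi L=\chi$. This is a six-parameter gauge freedom. At order zero $m_{12}\ne0$, since otherwise the powers of $x$ in the first row of (10) could not match. We may therefore set $m_{12}=1$ and $m_{13}=m_{14}=m_{23}=m_{24}=0$, and write

$$
\begin{aligned}
\varphi_1&=x^{-J/2}\Big(1+\sum_{r\ge1}a_rx^{-r}\Big),&\qquad \varphi_2&=x^{-J/2}\sum_{r\le1}b_rx^r,\\
\varphi_3&=x^{J/2}\sum_{r\ge0}c_rx^{-r},&\qquad \varphi_4&=x^{J/2}\sum_{r\le1}d_rx^r,
\end{aligned} \tag{16}
$$

with $b_0=0$. This exhausts the gauge freedom. At order zero $m_{34}=1$, and $\mu^{(0)}\chi$ exchanges the indices $1\leftrightarrow3$ and $2\leftrightarrow4$.

Put $F=(\mu-\mu^{(0)})\chi\varphi$. The first two rows of (10) read $\tilde\varphi_1-\varphi_3=F_1$ and $\tilde\varphi_2-\varphi_4=F_2$. Expand $x^{-J/2}F_a=\sum f_{a,r}x^r$ on the unit circle. Together with (13) we obtain

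$$
a_r=f_{1,r},\qquad c_r=\delta_{r0}-f_{1,-r},\qquad b_{-r}-d_r=f_{2,r},\qquad d_1=\beta,\qquad b_1c_0=\alpha. \tag{17}
$$

These equations determine every coefficient. At order zero $F=0$, and

$$
\varphi^{(0)}=\Big(x^{-J/2},\ \ x^{-J/2}\big(\alpha x+\tfrac\beta x\big),\ \ x^{J/2},\ \ x^{J/2}\big(\beta x+\tfrac\alpha x\big)\Big). \tag{18}
$$

Suppose that all the equations hold below order $n$. Since $D$ carries a factor $\kappa$, the term $D^{(n)}$ is known. Eq. (15) then gives $\mu^{(n)}$ up to the constant $m_{34}^{(n)}$. Its branch points are of square-root type because $\tilde D=-D$.

Through order $n$ we have ${\rm tr}\,D\chi=0$ and $\tilde\mu=(1+B)\mu(1+B)^T$, with $\det(1+B)=1$. The first relation gives $\mu_{14}=\mu_{23}$. The second shows that ${\rm Pf}\,\mu$ is periodic and has no cuts, so it is constant. Setting it to one fixes $m^{(n)}_{34}$, and (17) then gives $\varphi^{(n)}$.

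The last two rows of (10) remain to be checked. The error $e=\tilde\varphi-\mu\chi\varphi$ is $O(\kappa^n)$. From $(\mu\chi)^2=1$ and $D\chi\tilde\varphi=O(\kappa^{n+1})$ we get $\tilde e=-\mu^{(0)}\chi e+O(\kappa^{n+1})$. So $e_1=e_2=0$ implies $e_3=e_4=0$ at order $n$.

We have thus shown that, for every $J\ge2$ and $g>0$, the series solution exists and is unique up to gauge.

### 2.5 Scaling Exponent at Finite Coupling

Write $[f]_0$ for the coefficient of $x^0$, and put $\sigma=x-1/x$. The coefficient of $1/v$ in $f$ is ${\rm Res}\,f=g[\sigma f]_0$. With $\Lambda=\log\frac{v+i/2}{v-i/2}$, Eq. (11) becomes ${\cal G}^+e^{\Gamma\Lambda}=(1+B){\cal G}^-$. Subscripts on $B$, $\Gamma$, ${\cal G}$ and $\gamma$ will denote the order in $t$.

At first order,

$$
\Gamma_1=-i\,{\rm Res}\,B_1=-\frac{q^2}{16J}\,S\chi,\qquad S=\big[\sigma\varphi^{(0)}\varphi^{(0)T}\big]_0 .
$$

The symmetric matrix $S$ has entries $S_{14}=-S_{23}=2/(J^2-1)$. It has further entries in only two cases. For $J=3$ they are $S_{22}=-S_{44}=1/4$, which do not change the eigenvalues. For $J=2$ they are $S_{12}=-S_{34}=1$, and the eigenvalues of $S\chi$ become $\pm\sqrt{4/9-1}$. Hence, at every coupling,

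$$
\boxed{\ \nu=J-\frac{q^2}{4J(J^2-1)}+O(t^2)\ \ \ (J\ge3),\qquad \nu=2\pm\frac{i\sqrt5}{48}\,q^2+O(t^2)\ \ \ (J=2).\ } \tag{19}
$$

For the second order we take $J\ge4$, so that $\Gamma_1$ is diagonal. Introduce

$$
{\cal S}=\tfrac12\coth\tfrac{i\partial_v}2=\frac1{i\partial_v}+\frac{i\partial_v}{12}+\cdots,\qquad \hat B=B_1-\Gamma_1\Lambda .
$$

Then ${\cal G}_1^\pm=({\cal S}\pm\frac12)\hat B$. Using $B_1^2=0$, we find $i\Gamma_2={\rm Res}[B_2+B_1{\cal S}\hat B-({\cal S}\hat B)\Gamma_1\Lambda]$. We need its trace over the indices $1,2$. The pairing ${\rm Res}(f{\cal S}f')$ is antisymmetric on functions without residue, so only the off-diagonal blocks survive:

$$
i\gamma_2={\rm Res}\sum_{a\le2}(B_2)_{aa}+{\rm Res}\sum_{a\le2<b}(B_1)_{ab}\,{\cal S}(B_1)_{ba}. \tag{20}
$$

Both terms are governed by the nine coefficients $C_{mn}$ in

$$
\sum_{m,n}C_{mn}\,x^{-m}x'^{\,n}=x^{-J}x'^{\,J}\Big(\alpha x+\frac\beta x-\beta x'-\frac\alpha{x'}\Big)^2. \tag{21}
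$$

The second term of (20) is $-g\varepsilon^4\sum C_{mn}[\sigma x^{-m}{\cal S}x^n]_0$. By (17), the first is $g\varepsilon^2[(x+1/x)(F_1\varphi_2-F_2\varphi_1)]_0$, with $F$ taken at first order.

To evaluate $F$ we need the solution of (15) with $D=x^n-x^{-n}$. Up to a constant, which drops out for $J\ge4$, it is

$$
K_n=-\tfrac12(x^n-x^{-n})+{\cal S}(x^n+x^{-n})+\sum_{j\ge1}\big[x^{-n}(v+ij)-x^{-n}(v-ij)\big]. \tag{22}
$$

Indeed, $\tilde K_n-K_n=K_n(v+i)-K_n(v)=x^n-x^{-n}$. At first order the jumps are

$$
D_{12}=\varepsilon^2(\beta-\alpha)\sigma,\qquad (D_{13},D_{14},D_{24})=\varepsilon^2\big(\varphi_1^2-\varphi_3^2,\ \varphi_1\varphi_2-\varphi_3\varphi_4,\ \varphi_2^2-\varphi_4^2\big).
$$

The contribution of $\mu_{12}$ is proportional to $[(x+1/x)\sigma^2]_0=0$. The other three entries give $g\varepsilon^4\sum C_{mn}[(x+1/x)x^{-m}K_n]_0$.

Let $\mathsf J_n$ be the Bessel function. We use $x^{-n}=n\,i^{\mp n}\int_0^\infty\frac{d\tau}\tau\,\mathsf J_n(2g\tau)e^{\pm iv\tau}$ for $\pm{\rm Im}\,v>0$, and $e^{iv\tau}=\sum_ri^r\mathsf J_r(2g\tau)x^r$. The first term of (22) does not contribute, because $m-n$ is even. Adding the two terms of (20), we obtain

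$$
\gamma_2=-2ig\varepsilon^4\sum C_{mn}\big[x^{-m-1}{\cal S}x^n\big]_0-4g\varepsilon^4\int_0^\infty\frac{\Phi(2g\tau)\,d\tau}{\tau(e^\tau-1)},\qquad \Phi=\sum C_{mn}\,n\,i^{m-n}\,\mathsf J_n\mathsf J_m' . \tag{23}
$$

The bracket equals $-ig/(n+1)$ for $n=m$. It equals $ig/(n-1)+in/12g$ for $n=m+2$, and it vanishes for $n=m-2$. Thus

$$
\sum C_{mn}\big[x^{-m-1}{\cal S}x^n\big]_0=2ig\,\frac{15J^3+12J^2-11J-4}{J(J+2)(J^2-1)^3}+\frac i{3g(J^2-1)^2}. \tag{24}
$$

Write $\vartheta_z=z\partial_z$. The Bessel recurrences give

$$
\begin{aligned}
\Phi(z)&=\frac{2\beta(2J+3)\mathsf J_{J+1}^2-2\alpha(2J-3)\mathsf J_{J-1}^2}z+\mathsf J_J\big[(5\alpha+3\beta)\mathsf J_{J-1}-(3\alpha+5\beta)\mathsf J_{J+1}\big]\\
&=-\frac{2J}{J^2-1}\,\vartheta_z(\vartheta_z+3)(\vartheta_z+5)\,\frac{\mathsf J_J^2}{z^3}.
\end{aligned} \tag{25}
$$

The second equality follows from the Weber-Schafheitlin integral [19], by which both forms give

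$$
\int_0^\infty\Phi\,z^{-s}dz=-\frac{2J(s+4)(s^2-1)}{J^2-1}\,\frac{\Gamma(s+1)\,\Gamma(J-1-s/2)}{2^{s+1}\,\Gamma(1+s/2)^2\,\Gamma(J+2+s/2)} .
$$

Finally we integrate by parts in (23) and use $\varepsilon^4=-g^2t^2/16J^2$. For $J\ge4$ and any coupling,

$$
\boxed{\begin{aligned}
\nu=J&-\frac{g^2t}{J(J^2-1)}-\frac{g^2t^2}{24J^2(J^2-1)^2}-\frac{g^4t^2\,(15J^3+12J^2-11J-4)}{4J^3(J+2)(J^2-1)^3}\\
&+\frac{t^2}{16J(J^2-1)}\int_0^\infty\frac{d\tau}{\tau^4}\,\mathsf J_J(2g\tau)^2\,{\cal D}\,\frac1{e^\tau-1}+O(t^3),
\end{aligned}} \tag{26}
$$

where ${\cal D}=\vartheta_\tau(\vartheta_\tau-3)(\vartheta_\tau-5)$.

The integral starts at order $g^{2J}$, as expected of a wrapping correction. The terms of order $g^2$ are exactly those of (9). The hypothesis thus reproduces both independently computed one-loop coefficients, with their full dependence on $J$.

## 3 Tomography of Dual Supergravity from the Spectral Curve

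### 3.1 Radial Equation and Its Exponent

In the background of [3], consider the graviton mode $h_{01}$ with momentum only along $x^2,x^3$ and angular momentum $J-2$ on $S^5$. It belongs to the multiplet of ${\rm tr}\,Z^J$, and it obeys the massless scalar equation

$$
\frac1{u^3}\partial_u\big(u^5\partial_u\phi\big)=\Big[J^2-4+\frac{k^2(1+a^4u^4)}{u^2}\Big]\phi,\qquad a^2=\frac{\sqrt\lambda\,\theta}{2\pi}. \tag{27}
$$

The case $J=2$ is the equation used in [2]. Put $\phi=\psi/u^2$ and $au=e^w$. Since $(ka)^2$ equals the $q$ of (1), we get

$$
\partial_w^2\psi=\big(J^2+2q\cosh2w\big)\psi . \tag{28}
$$

The Floquet solutions are $e^{\pm\nu_{\rm sg}w}$ times $i\pi$-periodic functions. Inverting the standard expansion of the Mathieu characteristic value [19] gives, for $J\ge4$,

$$
\nu_{\rm sg}=J-\frac{q^2}{4J(J^2-1)}-\frac{(15J^4-35J^2+8)\,q^4}{64J^3(J^2-1)^3(J^2-4)}+O(q^6). \tag{29}
$$

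The $q^2$ term also holds for $J=3$. For $J=2$ one has $\nu_{\rm sg}=2\pm\frac{i\sqrt5}3(ka/2)^4+\cdots$ [9,10].

The $q^2$ term of (29) coincides with the first term of the one-loop result (9). This agreement holds at finite $J$ and does not use our hypothesis. Eq. (19) explains it, and also reproduces the factor $i\sqrt5$ at $J=2$.

### 3.2 Strong Coupling Limit

We now let $g\to\infty$ at fixed $q$, that is, at fixed $\kappa$. We first show that $\varphi^{(n)}\to0$ for every $n\ge1$, so that (18) becomes exact.

Call a function of real $v$ *tame* if, for some $0<\eta<1$ and some $N$, its Hölder norm of exponent $\eta$ on $[v,v+1]$ is at most $C(1+|v|/g)^N$, with $C$ independent of $g\ge1$. Functions with cuts are evaluated at $v+i0$. Products of tame functions are tame.

Assume that $\varphi^{(j)}$ and $\mu^{(j)}$ are tame for $j<n$. Assume also that for $1\le j<n$ they tend to zero in a Hölder norm on $|x|=1$.

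Using $\tilde\varphi=\mu\chi\varphi$, we see that $gD^{(n)}$ is tame for $|v|>2g$. It vanishes at the branch points, so it remains tame when extended by zero over the cut. Split the kernel in (15) as

$$
\big[\coth\pi(s-v)-{\rm sgn}(s-v)\big]+\big[{\rm sgn}(s-v)-{\rm sgn}\,s\big].
$$

The first part has a Cauchy singularity and decays exponentially. It preserves tameness by the Plemelj-Privalov theorem. The second part is an ordinary integration. With $D^{(n)}$ extended by zero, we obtain

$$
\mu^{(n)}(v)=m^{(n)}-i\int_0^vD^{(n)}ds+\frac1g\,({\rm tame}).
$$

The integral is tame and vanishes on the cut. The condition ${\rm Pf}\,\mu=1$ at $v=0$ then gives $m^{(n)}\to0$.

On the unit circle $|dv/dx|\le2g$, so the last term is $O(g^{\eta-1})$ in the Hölder norm in $x$. This covers the upper half circle. The lower half is reached through $\tilde\mu=\mu+D$, where $D^{(n)}=O(1/g)$. Hence $\mu^{(n)}$ and $F^{(n)}$ tend to zero on the whole circle.

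The solution (17) is made of projections onto positive and negative Fourier modes, which are bounded in Hölder norms. Therefore $\varphi^{(n)}\to0$. These projections are Hölder continuous throughout $|x|\ge1$, and $x$ is Hölder continuous in $v$ with exponent $1/2$. So $\varphi^{(n)}$ is tame with exponent $\eta/2$, which closes the induction.

We can now take the limit of the Baxter equation. In the variable $\hat v=v/g$ it reads

$$
g\big[\Psi(\hat v+\tfrac i{2g})-\Psi(\hat v-\tfrac i{2g})\big]=\kappa\,\varphi\varphi^T\chi\,\Psi(\hat v-\tfrac i{2g}).
$$

At a given order in $\kappa$, each entry of $\Gamma$ and each Laurent coefficient of ${\cal G}$ is a polynomial in $1/g$ and in finitely many Laurent coefficients of the $\varphi^{(n)}$. The limit may therefore be taken term by term. Write $\vartheta=x\partial_x$ and $(f,f')=f^T\chi f'$, and let $\varphi$ now stand for (18). The limiting equation is

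$$
\vartheta\Psi=-i\kappa\,\sigma\,\varphi\,Q,\qquad Q=(\varphi,\Psi). \tag{30}
$$

Define ${\cal L}=\vartheta^2-J^2/4$ and $\pi=(0,-\varphi_1,0,\varphi_3)$. Direct substitution of (18) gives

$$
{\cal L}\varphi=\sigma\pi,\qquad {\cal L}\pi=0,\qquad (\vartheta\varphi,\varphi)=(\pi,\varphi)=0,\qquad(\vartheta\pi,\varphi)=(\vartheta\varphi,\pi)=J .
$$

Put $R=(\pi,\Psi)$. Differentiating $Q$ and $R$ twice with the help of (30), we find

$$
{\cal L}Q=\sigma R,\qquad {\cal L}R=-i\kappa J\sigma Q=-\frac{q^2}{16}\,\sigma Q. \tag{31}
$$

The brackets above show that $\varphi,\vartheta\varphi,\pi,\vartheta\pi$ are linearly independent, so (31) is equivalent to (30). The combinations $Q_\pm=Q\pm4iR/q$ decouple:

$$
{\cal L}Q_\pm=\mp\frac{iq}4\Big(x-\frac1x\Big)Q_\pm .
$$

Setting $x=\pm ie^{2w}$, we arrive at

$$
\boxed{\ \partial_w^2Q_\pm=\big(J^2+2q\cosh2w\big)Q_\pm .\ } \tag{32}
$$

This is the supergravity equation (28), including the relation between $a$ and $\theta$.

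One turn around $x=\infty$ shifts $w$ by $i\pi$. Comparing monodromies shows that the limiting $\Gamma$ has eigenvalues $\pm(\nu_{\rm sg}-J)/2$, each twice. We have therefore shown that, for every $J\ge2$, each coefficient of $\nu$ as a series in $q^2$ tends to the corresponding coefficient of $\nu_{\rm sg}$.

### 3.3 Consistency Check and the First String Correction

The limit can be checked directly on (26), which was obtained without it. Write

$$
\frac1{e^\tau-1}=\frac1\tau+\frac\tau{12}+r(\tau),
$$

and use

$$
\int_0^\infty\frac{\mathsf J_J^2}{z^3}\,dz=\frac1{4J(J^2-1)},\qquad \int_0^\infty\frac{\mathsf J_J^2}{z^5}\,dz=\frac3{16J(J^2-1)(J^2-4)} .
$$

The term $\tau/12$ cancels the $g^2t^2$ term of (26). The term $1/\tau$ contributes $-9g^4t^2/[2J^2(J^2-1)^2(J^2-4)]$. Since

$$
(15J^3+12J^2-11J-4)(J-2)+18J(J^2-1)=15J^4-35J^2+8,
$$

it combines with the explicit $g^4t^2$ term to give precisely the $q^4$ term of (29). The pole of (29) at $J=2$ thus comes entirely from the wrapping integral.

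The remainder is a string correction. The operator ${\cal D}$ annihilates $1$, $\tau^3$ and $\tau^5$. Hence $\tau^{-4}{\cal D}r$ is $O(\tau^3)$ at the origin and $O(\tau^{-3})$ at infinity. At large $g$ we may then replace $\mathsf J_J(2g\tau)^2$ by its mean value $1/(2\pi g\tau)$. The Mellin transform of $1/(e^\tau-1)$ gives

$$
\int_0^\infty\tau^{-5}\,{\cal D}r\,d\tau=-4\lim_{s\to-4}\Gamma(s)\zeta(s)=-\frac{\zeta(5)}{8\pi^4}.
$$

For $J\ge4$ we conclude that

$$
\nu-\nu_{\rm sg}=-\frac{\zeta(5)}{4J(J^2-1)}\,\frac{q^4}{\lambda^{5/2}}\,\big(1+o(1)\big)+O(q^6). \tag{33}
$$

Through order $q^4$, the exponent therefore receives no correction below $\alpha'^5$. In particular, none arises at order $\zeta(3)\alpha'^3$. This is a prediction for type IIB string theory in the background of [3].

### 3.4 UV-IR Relation

Eq. (32) identifies the bulk coordinate with the Zhukovsky variable,

$$
x=\pm i\,(au)^2, \tag{34}
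$$

and the bulk wave functions with the Baxter functions of the open Wilson line.

For $|x|\gg1$ the solutions behave as $e^{\pm\sqrt{q|x|}}=e^{\pm ka^2u}$. A factor $e^{-kL}$ describes a hologram of width $L$, so this is the regime $L\sim a^2u$ of [2]. It is the asymptotic behavior imposed by the Wilson line relation $\ell=\theta k$. The enhancement of $\theta$ by $\sqrt\lambda$, attributed in [2] to strong coupling dynamics, is the factor $g$ in $v=g(x+1/x)$.

For $|x|\ll1$ the solutions behave as $e^{\pm k/u}$, which is the regime $L\sim1/u$. This behavior was not imposed. It arises because the gluing conditions (10) force the symmetry $x\to1/x$ on (18). The two regimes thus lie on the two Zhukovsky sheets, and the crossover $au=1$, where the hologram is smallest, is the cut $|x|=1$. Between them, for $k\ll u\ll1/ka^2$, the wave function $\psi$ is governed by the powers $u^{\pm\nu}$.

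Three questions remain open. The first is a derivation of the hypothesis of Section 2.3, which we have tested at one loop and against supergravity but have not proved. The second is uniformity: our strong coupling limit holds coefficient by coefficient in $q^2$, and we have not controlled the sum at finite $g$. The third is the boundary condition that selects a particular solution of (32) and normalizes the correlator. It would also be interesting to apply the translation twist to massive string states, whose strong coupling limit is concentrated near the branch points [20].
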